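\documentclass[11pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof that chip-firing sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hopkins, McConville, and Propp that labeled chip-firing on the infinite path~$\mathbb{Z}$ sorts any even number of chips placed at the origin. The proof rests on one linear inequality, imposed on every proper subset of the chips. The inequality holds at the start, survives each firing, and forces the final configuration to be sorted. No result about unlabeled chip-firing is needed. We also adapt the argument to the path with loops at the origin, and we show that our inequalities determine exactly which initial configurations must end in the sorted one.
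\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We give a new proof that labeled chip-firing sorts. In ordinary chip-firing, a vertex of a graph that holds enough chips may pass one chip to each of its neighbors. Spencer~\cite{spencer} and Anderson et al.~\cite{anderson} studied this game on the infinite path~$\mathbb{Z}$, and Bj\"{o}rner, Lov\'{a}sz, and Shor~\cite{bls} took it up on general graphs. Its basic property is \emph{confluence}: if the game ends, then the outcome does not depend on the order of the moves.

The labeled game is due to Hopkins, McConville, and Propp~\cite{hmp}. Chips named $(1),\ldots,(n)$ are stacked at the origin of~$\mathbb{Z}$. A move, called \emph{firing}, takes two chips from a common vertex and sends the one with the smaller label a step to the left and the other a step to the right. Play stops when no vertex holds two chips. Here is one game with $n=4$; each row lists the labels found at the vertices $-2,\ldots,2$.
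\[
\begin{array}{l|ccccc}
 & -2 & -1 & 0 & 1 & 2\\ \hline
\text{start} & & & 1,2,3,4 & & \\
\text{fire $(3)$ and $(4)$} & & 3 & 1,2 & 4 & \\
\text{fire $(1)$ and $(2)$} & & 1,3 & & 2,4 & \\
\text{fire $(1)$ and $(3)$} & 1 & & 3 & 2,4 & \\
\text{fire $(2)$ and $(4)$} & 1 & & 2,3 & & 4\\
\text{fire $(2)$ and $(3)$} & 1 & 2 & & 3 & 4
\end{array}
\]
The chips finish in increasing order. With three chips this can fail, since firing~$(1)$ and~$(2)$ ends the game with $(3)$ between them. The main theorem of~\cite{hmp} is that it never fails when $n=2m$ is even.

We know of two earlier proofs, and both go through the unlabeled game. The one in~\cite{hmp} shows that unlabeled stabilization preserves a partial order on configurations, and deduces bounds on how far each labeled chip can travel. It then inducts on the label, examining the last time a given chip fires with a smaller one. The proof of Klivans and Liscio~\cite{kl} starts from the known number of firings at each vertex. It shows that the last $m-|v|$ firings at the vertices~$v$ are ordered in time like an $m\times m$ grid, bounds the positions of the chips, and follows the chips through the grid by a double induction.

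Our proof, given in Section~\ref{sec:main}, looks at only one move at a time. For each proper subset of the chips we write down a lower bound on the sum of their positions, and we check in two short cases that no move can break these bounds. Termination and the set of vertices occupied at the end are proved along the way, so nothing is quoted.

The idea of trapping a firing process inside a polytope is not ours. Galashin, Hopkins, McConville, and Postnikov use it for their interval-firing processes, in the permutohedron non-escaping lemma~\cite[Lemma~8.2]{ghmp1}. But a permutohedron is unchanged when the chips are relabeled, so it cannot tell the sorted outcome from its rearrangements. The new ingredient here is a term that depends on the smallest label missing from the subset. We were led to it by recasting the estimates with which Klivans and Liscio follow a chip through their grid as conditions on a single configuration.

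Section~\ref{sec:extensions}, which is not needed for the main theorem, treats loops at the origin and other initial configurations.

Throughout, $[a,b]$ is the set of integers $i$ with $a\leq i\leq b$, and $[k]\coloneqq[1,k]$; in particular $[0]=\varnothing$.

\section{Main result} \label{sec:main}

Fix $m\geq 1$ and let $n\coloneqq 2m$. We keep the notation of~\cite{hmp}. A \emph{configuration} is a function $\mathcal{C}\colon[n]\to\mathbb{Z}$, where $\mathcal{C}(i)$ is the position of chip~$(i)$. If $a<b$ and $\mathcal{C}(a)=\mathcal{C}(b)=v$, then \emph{firing} $(a)$ and $(b)$ moves $(a)$ to $v-1$ and $(b)$ to $v+1$. We write $\mathcal{C}\to\mathcal{D}$ if some sequence of zero or more firings leads from $\mathcal{C}$ to~$\mathcal{D}$. A configuration is \emph{stable} if its chips are at distinct vertices. The configuration with every chip at the origin is~$\Delta^n$, and the \emph{dual} of $\mathcal{C}$ is its mirror image $\mathcal{C}^*(i)\coloneqq-\mathcal{C}(n+1-i)$.

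We begin with three routine facts. The first two are from~\cite{hmp}, and our argument for the third is that of~\cite[\S2]{ghmp2}.

\begin{prop} \label{prop:basic}
If $\mathcal{C}\to\mathcal{D}$, then $\sum_i\mathcal{C}(i)=\sum_i\mathcal{D}(i)$ and $\mathcal{C}^*\to\mathcal{D}^*$. There is no infinite sequence of firings.
\end{prop}

\begin{proof}
Firing $(a)$ and $(b)$ at $v$, with $a<b$, preserves the sum of the positions. It is dual to firing $(n+1-b)$ and $(n+1-a)$ at~$-v$. Finally, it lowers the nonnegative integer $\sum_i(\mathcal{C}(i)-2i)^2$ by $4(b-a)-2>0$.
\end{proof}

For a proper subset $U\subsetneq[n]$, let $\iota(U)$ be the largest $k\geq 0$ with $[k]\subseteq U$. Thus $\iota(U)+1$ is the smallest label missing from~$U$. The \emph{slack} of $U$ in $\mathcal{C}$ is the integer
\begin{equation} \label{eq:slack}
\sigma_U(\mathcal{C})\coloneqq \iota(U)+\sum_{i\in U}\bigl(\mathcal{C}(i)+m\bigr)-\bigl(1+2+\cdots+|U|\bigr).
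\end{equation}
Call $\mathcal{C}$ \emph{admissible} if $\sigma_U(\mathcal{C})\geq 0$ for every $U\subsetneq[n]$. In words, the chips of $U$ must lie, in total, at least as far right as if they were lined up on the vertices just after~$-m$, except that each of $(1),\ldots,(\iota(U))$ is allowed one extra step to the left.

\begin{lemma} \label{lem:key}
The configuration $\Delta^n$ is admissible. If $\mathcal{C}$ is admissible and $\mathcal{C}\to\mathcal{D}$, then $\mathcal{D}$ is admissible.
\end{lemma}

\begin{proof}
Let $U\subsetneq[n]$ and $u\coloneqq|U|$. Since $u+1\leq 2m$, we have $\sigma_U(\Delta^n)\geq um-u(u+1)/2\geq0$.

Now let $\mathcal{C}$ be admissible, and suppose that $(a)$ and $(b)$, with $a<b$, are both at~$v$. Firing them lowers the slack of $U$ by one if $a\in U$ and $b\notin U$, and otherwise does not lower it. As slacks are integers, it suffices to prove that $\sigma_U>0$ when $a\in U$ and $b\notin U$. Here and below, slacks are evaluated at~$\mathcal{C}$.

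\emph{Case 1: $a\leq\iota(U)$.} Let $U'$ be obtained from $U$ by replacing $a$ with~$b$. This changes neither the size of the set nor the sum of the positions, but $\iota(U')=a-1<\iota(U)$. Hence $\sigma_U>\sigma_{U'}\geq 0$.

\emph{Case 2: $a>\iota(U)$.} Then $b>\iota(U)+1$, so both $U\setminus\{a\}$ and $U\cup\{b\}$ contain $[\iota(U)]$ and omit $\iota(U)+1$. They are therefore proper subsets with the same value of $\iota$ as $U$, and
\begin{align*}
0\leq\sigma_{U\setminus\{a\}}&=\sigma_U-(v+m)+u,\\
0\leq\sigma_{U\cup\{b\}}&=\sigma_U+(v+m)-(u+1).
\end{align*}
Adding these gives $2\sigma_U\geq1$.
\end{proof}

The sorting theorem can now be read off.

\begin{thm}[{\cite[Theorem~13]{hmp}}] \label{thm:main}
Let $n=2m$. Every sequence of firings from $\Delta^n$ is finite, and if $\Delta^n\to\mathcal{D}$ with $\mathcal{D}$ stable, then $\mathcal{D}(k)=k-m-1$ and $\mathcal{D}(m+k)=k$ for all $k\in[m]$.
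\end{thm}

\begin{proof}
Proposition~\ref{prop:basic} gives finiteness. It also shows that the positions in $\mathcal{D}$ sum to zero and that $\Delta^n=(\Delta^n)^*\to\mathcal{D}^*$. By Lemma~\ref{lem:key}, both $\mathcal{D}$ and $\mathcal{D}^*$ are admissible.

For each chip $(i)$ we have $0\leq\sigma_{\{i\}}(\mathcal{D})\leq\mathcal{D}(i)+m$. So no chip of $\mathcal{D}$ is to the left of~$-m$, and by duality none is to the right of~$m$. The $2m$ chips thus occupy all but one of the vertices in $[-m,m]$. Since their positions sum to zero, the empty vertex is the origin.

For $k\in[m]$, let $U_k$ be the set of labels on the $k$ vertices $-m,\ldots,k-m-1$. Then
\[
0\leq\sigma_{U_k}(\mathcal{D})=\iota(U_k)+\bigl(0+1+\cdots+(k-1)\bigr)-\bigl(1+2+\cdots+k\bigr)=\iota(U_k)-k,
\]
which forces $U_k=[k]$. As this holds for every $k\in[m]$, we get $\mathcal{D}(k)=k-m-1$. The same reasoning applies to $\mathcal{D}^*$, and gives $\mathcal{D}(m+k)=-\mathcal{D}^*(m+1-k)=k$.
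\end{proof}

\begin{remark}
The proof that firing preserves admissibility uses no relation between $n$ and~$m$. What goes wrong for $n=2m+1$ is the initial condition: the set $U=[2,n]$ has slack $-m$ in $\Delta^n$.
\end{remark}

\section{Extensions} \label{sec:extensions}

\subsection{Other graphs}

Attach $\ell\geq0$ loops to the origin. A firing there now takes $\ell+2$ chips, sends the smallest to the left and the largest to the right, and leaves the others in place. Firing at other vertices is unchanged, and a configuration is stable if no firing is possible. A proof of the next result is sketched in~\cite[\S3.1]{hmp}. To prove it by our method, only Case~2 of Lemma~\ref{lem:key} needs a new argument.

\begin{thm} \label{thm:loops}
Let $n=2m+\ell$ with $m\geq1$. On the path with $\ell$ loops at the origin, every sequence of firings from $\Delta^n$ is finite. If $\Delta^n\to\mathcal{D}$ with $\mathcal{D}$ stable, then $\mathcal{D}(k)=k-m-1$ and $\mathcal{D}(m+\ell+k)=k$ for all $k\in[m]$, and the other $\ell$ chips are at the origin.
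\end{thm}

\begin{proof}
Proposition~\ref{prop:basic} holds with the same proof. Let $w_1\leq\cdots\leq w_{n-1}$ list the elements of $[1-m,m-1]$, with $0$ appearing $\ell+1$ times and the others once. For $U\subsetneq[n]$ redefine
\[
\sigma_U(\mathcal{C})\coloneqq\iota(U)+\sum_{i\in U}\mathcal{C}(i)-\bigl(w_1+\cdots+w_{|U|}\bigr).
\]
The $w_j$ weakly increase and sum to zero, so their partial sums are at most zero and $\Delta^n$ is admissible.

Suppose that a set $F$ of chips, with smallest label $a$ and largest label $b$, is about to fire at $v$ in an admissible configuration. As in Lemma~\ref{lem:key}, we must rule out $\sigma_U=0$ when $a\in U$ and $b\notin U$. Case~1 is unchanged. In Case~2 we have $a>\iota(U)+1$, because $\iota(U)+1\notin U$. So $U\setminus F$ and $U\cup F$ are proper subsets with the same value of $\iota$ as~$U$. Let $p<u<q$ be the sizes of $U\setminus F$, $U$, and $U\cup F$. If $\sigma_U=0$, then
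\[
0\leq\sigma_{U\setminus F}=\sum_{j=p+1}^{u}(w_j-v)
\qquad\text{and}\qquad
0\leq\sigma_{U\cup F}=\sum_{j=u+1}^{q}(v-w_j).
\]
These give $v\leq w_u\leq w_{u+1}\leq v$. Hence no term of either sum is positive, and so every term is zero. Thus $v$ occurs at least $q-p=|F|$ times among the~$w_j$. But by construction it occurs at most $|F|-1$ times. This contradiction shows that firing preserves admissibility.

Since $w_j=j-m$ for $j\leq m$, the new slack agrees with~\eqref{eq:slack} when $|U|\leq m$. So, as in Theorem~\ref{thm:main}, all chips of $\mathcal{D}$ lie in $[-m,m]$. A stable configuration has room for $\ell+1$ chips at the origin and one at each other vertex, making $n+1$ places in $[-m,m]$. The positions sum to zero, so the one unused place is at the origin. The last paragraph of the proof of Theorem~\ref{thm:main}, applied to $\mathcal{D}$ and $\mathcal{D}^*$, now locates the $m$ smallest and the $m$ largest chips.
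\end{proof}

\subsection{Other configurations}

Return to the path without loops and to $n=2m$. Let $\mathcal{S}$ be the final configuration in Theorem~\ref{thm:main}, and say that $\mathcal{C}$ \emph{sorts} if $\mathcal{S}$ is the only stable configuration reachable from~$\mathcal{C}$. The behavior of initial configurations other than $\Delta^n$ is raised as a problem in~\cite[\S3.2]{hmp}, and in~\cite{ghmp2} for general root systems. It turns out that the configurations which sort are the lattice points of a polytope, cut out by our inequalities and their mirror images. As far as we know this is new.

\begin{thm} \label{thm:converse}
A configuration $\mathcal{C}$ sorts if and only if $\sum_i\mathcal{C}(i)=0$ and both $\mathcal{C}$ and $\mathcal{C}^*$ are admissible.
\end{thm}

\begin{proof}
These conditions are preserved by firing, by Proposition~\ref{prop:basic} and Lemma~\ref{lem:key}. The proof of Theorem~\ref{thm:main} shows that $\mathcal{S}$ is the only stable configuration satisfying them. So they are sufficient.

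Conversely, suppose that $\mathcal{C}$ sorts. Then its positions sum to zero, and $\mathcal{C}^*$ also sorts because $\mathcal{S}^*=\mathcal{S}$. It is therefore enough to show that $\mathcal{C}$ is admissible. Fix $U\subsetneq[n]$, and put $u\coloneqq|U|$ and $k\coloneqq\iota(U)+1$, so that $k\notin U$. Fire pairs of chips from $U$ for as long as possible. This does not change the slack of $U$, and leads to a configuration $\mathcal{C}'$ in which the chips of $U$ are at distinct vertices $x_1<\cdots<x_u$. Since $\mathcal{C}$ sorts, $\mathcal{C}'\to\mathcal{S}$. The leftmost occupied vertex never moves right, so no chip of $\mathcal{C}'$ is to the left of $-m$. Hence every summand in
\[
\sigma_U(\mathcal{C})=(k-1)+\sum_{j=1}^{u}(x_j+m-j)
\]
is at least~$-1$.

Suppose that $\sigma_U(\mathcal{C})<0$. Then the summand equals $-1$ for some $j\geq k$, and so chips of $U$ occupy all $k$ vertices of $[-m,y-1]$ in $\mathcal{C}'$, where $y\coloneqq k-m$. Following~\cite[\S2]{hmp}, consider the statistic $\varphi(\mathcal{E})\coloneqq\sum_i\max(y-\mathcal{E}(i),0)$. A firing at $y$ raises it by one, and other firings leave it unchanged. Therefore
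\[
1+\cdots+k\;\leq\;\varphi(\mathcal{C}')\;\leq\;\varphi(\mathcal{S})\;\leq\;1+\cdots+k,
\]
where the last step holds because $\mathcal{S}$ is stable and has no chip to the left of~$-m$. All three inequalities are thus equalities. By the first, chip $(k)$ is at or to the right of $y$ in~$\mathcal{C}'$. By the second, no firing occurs at $y$ on the way from $\mathcal{C}'$ to $\mathcal{S}$, so $\mathcal{S}(k)\geq y$. By the third, $\mathcal{S}$ has $k$ chips to the left of $y$. These must be $(1),\ldots,(k)$ because $\mathcal{S}$ is increasing, and we have a contradiction.
\end{proof}

\end{document}
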